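\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{section}
\begin{document}

\title{Farey intervals and the existence of\\
stable sheaves on an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $(X,H)$ be a smooth polarized complex surface. For a torsion free sheaf of
rank $r$, we put $\mu=c_1/r$ and $\Delta=\frac1r(c_2-\frac{r-1}{2r}c_1^2)$.
The first question about the moduli spaces of semi-stable sheaves is for which
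$(r,\mu,\Delta)$ they are non-empty. Bogomolov's inequality $\Delta\geq0$ is
necessary, and $\Delta\gg0$ is sufficient (see [H-L]). The exact answer is
known for various surfaces of Kodaira dimension at most $0$, such as
$\mathbb P^2$ [D-L], rational ruled surfaces [R], [C-H], and K3 and abelian
surfaces [Y3]. For an irrational ruled surface with fibre $f$, Yoshioka found
the criterion
\begin{equation}\label{eq:ruled}
 \Delta\geq\frac{r_1r_2}{2r^2}\,h,\qquad h:=\frac{(H^2)}{(H,f)^2},
\end{equation}
where $0<r_1=(c_1,f)<r$ and $r_2=r-r_1$. He proved it when there is a
sufficiently negative section [Y1, Proposition 4.1], and when the base is an
elliptic curve [Y5]. In all these cases the deformations of stable sheaves are
unobstructed.

Here we treat a relatively minimal elliptic surface $\pi:X\to C$ with
$e=\chi(\cO_X)>0$. Friedman [F], Bridgeland [B] and Yoshioka [Y2] described the
moduli spaces when $r$ and $(c_1,f)$ are coprime and $H$ is very close to $f$,
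depending on the Chern classes (see also [Y4]). For such $H$, semi-stable
sheaves are semi-stable on the generic fibre. For a fixed $H$ and arbitrary
Chern classes this fails, and the moduli spaces can be obstructed.

We shall give an answer which holds for every polarization and every rank.
Start from the intervals $[n,n+1]$, $n\in\mathbb Z$, and keep dividing an
interval $[\frac{p_1}{q_1},\frac{p_2}{q_2}]$ at $\frac{p_1+p_2}{q_1+q_2}$ as
long as $e(q_1^2+q_1q_2+q_2^2)<h$. Take a final interval which contains
$(\mu,f)$, and write $(r,(c_1,f))=k_1(q_1,p_1)+k_2(q_2,p_2)$. Then every
$\mu$-semi-stable sheaf satisfies
\begin{equation}\label{eq:main}
 \Delta\geq\frac e2\left(1-\frac{k_1}{rq_1}-\frac{k_2}{rq_2}\right)
 +\frac{k_1k_2}{2r^2q_1q_2}\,h .
\end{equation}
Our main result is the converse.
{\it If $\pi$ has a section, $X$ has Picard number $2$ and $C$ is not rational,
then a $\mu$-semi-stable sheaf with given rank and Chern classes exists if and
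only if \eqref{eq:main} holds.}
As far as I know, this is the first solution of the existence problem, for all
ranks and all polarizations, on non-isotrivial surfaces of Kodaira dimension
$1$. For $C=\mathbb P^1$ the inequality \eqref{eq:main} is not sufficient, and
we do not obtain an exact criterion. We prove that it becomes sufficient when
$4$ is added to its right hand side, whatever $e$, $r$ and $H$ are.

In section 2, we study the right hand side of \eqref{eq:main}. In section 3, we
prove the inequality (Theorem \ref{thm:ineq}). In section 4, we prepare two
kinds of short exact sequences. The first kind consists of bundles which are
stable on the generic fibre and have the least possible discriminant. These
bundles are well known ([F], [F-M-W], [B], [Y2]). The second kind comes from
Lange's conjecture on $C$, proved by Russo and Teixidor i Bigas [R-T]. In
section 5, we prove the existence theorem (Theorem \ref{thm:main}). The idea of
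building a semi-stable sheaf on a wall from two bundles on $C$ is taken from
[Y1]. There the other walls are crossed by a dimension estimate, which needs the
vanishing of obstructions. We use instead the tensor product of two exact
sequences, which gives a sheaf that is semi-stable on two walls at once.

\section{Farey intervals}

\subsection{}Notation

Let $C$ be a smooth projective curve of genus $g$ over $\mathbb C$ with generic
point $\eta$, and $\pi:X\to C$ a relatively minimal projective elliptic surface
with $e=\chi(\cO_X)>0$. We denote the class of a fibre by $f$, and the
restrictions of a sheaf $E$ to the generic and the geometric generic fibre by
$E_\eta$ and $E_{\bar\eta}$. Chern classes are taken modulo numerical
equivalence. Thus $K_X\in\mathbb Qf$. For an ample divisor $H$, we define $h$ as
in \eqref{eq:ruled}.

For a torsion free sheaf $E$ we put $a(E)=(\mu(E),f)$. We have
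$\Delta(E)=(\mu(E)^2)/2-\ch_2(E)/\rk E$. Hence, if $E$ has a filtration with
factors $E_i$ and $w_i=\rk E_i/\rk E$, then (cf. [Y1, Lemma 2.1])
\begin{equation}\label{eq:disc}
 \Delta(E)=\sum_iw_i\Delta(E_i)-\frac12\sum_iw_i((\mu(E_i)-\mu(E))^2).
\end{equation}
Fractions are written in lowest terms with positive denominator. For $a=p/q$,
we put
$$\Delta_a=\frac e2\left(1-\frac1{q^2}\right).$$

\subsection{}
A {\it Farey interval} is an interval
$I=[a_1,a_2]=[\frac{p_1}{q_1},\frac{p_2}{q_2}]$ with $p_2q_1-p_1q_2=1$. Its
{\it mediant} is $a_3=p_3/q_3$, where $(q_3,p_3)=(q_1+q_2,p_1+p_2)$, and we put
$$N(I)=q_1^2+q_1q_2+q_2^2 .$$
The mediant divides $I$ into two Farey intervals with larger $N$. Fractions in
the interior of $I$ have denominator at least $q_3$. Every fraction which is not
an integer is the mediant of a unique Farey interval, and it is reached from an
interval $[n,n+1]$ by successive divisions.

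Let $h$ be a real number. We define a function $\delta_{I,h}$ on $I$ by the
conditions that $\delta_{I,h}(a)+\frac h2a^2$ is affine and
$\delta_{I,h}(a_i)=\Delta_{a_i}$ for $i=1,2$. If
$(r,ra)=k_1(q_1,p_1)+k_2(q_2,p_2)$, then $a$ is the mean of $a_1,a_2$ with
weights $k_iq_i/r$, and $a_2-a_1=1/(q_1q_2)$. Hence
\begin{equation}\label{eq:delta}
 \delta_{I,h}(a)=\frac e2\left(1-\frac{k_1}{rq_1}-\frac{k_2}{rq_2}\right)
 +\frac{k_1k_2}{2r^2q_1q_2}\,h .
\end{equation}

\begin{defn}
Let $h>0$. Starting from the intervals $[n,n+1]$, we divide an interval $I$ at
its mediant whenever $eN(I)<h$. This process stops, and we denote the set of
final intervals by $\mathcal F_h$. We define $\delta_h:\mathbb R\to\mathbb R$ by
$\delta_h=\delta_{I,h}$ on $I\in\mathcal F_h$.
\end{defn}

Thus \eqref{eq:main} is the inequality $\Delta\geq\delta_h((\mu,f))$.

\begin{lem}\label{lem:convex}
(1) $\delta_h(a)\leq\Delta_a$ for all $a\in\mathbb Q$.

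(2) The function $\varphi(a)=\delta_h(a)+\frac h2a^2$ is convex.
\end{lem}

\begin{proof}
Let $a=p/q$ be in the interior of a Farey interval $I$, and write
$(q,p)=k_1(q_1,p_1)+k_2(q_2,p_2)$ with integers $k_1,k_2\geq1$. Then
\eqref{eq:delta} gives
\begin{equation}\label{eq:diff}
 2q^2q_1q_2(\delta_{I,h}(a)-\Delta_a)
 =k_1k_2(h-eN(I))-eq_1q_2(k_1^2-k_1k_2+k_2^2-1).
\end{equation}
This is not positive if $I\in\mathcal F_h$, which proves (1).

The function $\varphi$ is piecewise affine. Let $a=p/q$ be a common end point of
two intervals of $\mathcal F_h$, and $a\pm1/(qq_\pm)$ their other end points,
with denominators $q_\pm$. At $a$ the slope of $\varphi$ increases by
$$\frac{q_-+q_+}{2qq_-q_+}\bigl(h-e(q^2-q_-q_+)\bigr).$$
This is positive if $q=1$. Otherwise $a$ is the mediant of an interval $I$ with
$eN(I)<h$. Since $q_-\geq q_1$ and $q_+\geq q_2$, we get
$q^2-q_-q_+\leq N(I)$, and the number is again positive.
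\end{proof}

The following lemma is standard.

\begin{lem}\label{lem:ext}
Let $I$ be a Farey interval, and $W_i$ $(i=1,2)$ stable bundles of rank $q_i$
and degree $p_i$ on a smooth projective curve. If
$0\to W_1\to W\to W_2\to0$ is a non-split extension, then $W$ is stable.
\end{lem}

\begin{proof}
Otherwise $W$ has a stable subbundle $U$ of rank less than $q_3$ and slope at
least $a_3$. It is not contained in $W_1$, so $U\to W_2$ is not zero, and the
slope of $U$ lies in $[a_3,a_2]$. Since $\rk U<q_3$, this slope is $a_2$. Then
$U\to W_2$ is an isomorphism and the extension splits.
\end{proof}

\section{A Bogomolov inequality}

\subsection{}
In this section the genus $g$, the Picard number and the singular fibres are
arbitrary, and $\pi$ need not have a section. For sheaves of coprime rank and
fibre degree, the next lemma says that the expected dimension is non-negative,
which is known from [B], [Y2].

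\begin{lem}\label{lem:fibre}
Let $E$ be a torsion free sheaf such that $E_\eta$ is semi-stable. Then
$\Delta(E)\geq\Delta_{a(E)}$.
\end{lem}

\begin{proof}
Since $\Delta(E)\geq\Delta(E^{\vee\vee})$, we may assume that $E$ is locally
free. We put $r=\rk E$, $a(E)=p/q$ and $F=E^\vee\otimes E$. By [A], the
Jordan-H\"older factors $S_i$ of $E_{\bar\eta}$ have rank $q$, and
$S_i^\vee\otimes S_j$ is a direct sum of line bundles of degree $0$. At most one
summand is trivial, since $\dim\Hom(S_i,S_j)\leq1$. Hence $F_{\bar\eta}$ is
semi-stable of degree $0$ and has at most $r^2/q^2$ trivial factors.

A non-zero section of a semi-stable bundle of degree $0$ has no zeros. So we can
divide $F_\eta$ successively by trivial line subbundles until no section is
left. Taking saturations on $X$, we get a filtration of $F$ with torsion free
factors $L_1,\dots,L_m,F'$ such that $(L_i)_\eta$ is a trivial line bundle,
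$H^0(F'_\eta)=0$ and $m\leq r^2/q^2$.

As $(c_1(L_i),f)=0$, the Hodge index theorem gives $\ch_2(L_i)\leq0$. As
$\pi_*F'=0$ and $R^1\pi_*F'$ is a torsion sheaf, $\chi(F')\leq0$. Since
$(c_1(F'),K_X)=0$, the Riemann-Roch theorem gives $\ch_2(F')\leq-e(r^2-m)$.
Therefore $2r^2\Delta(E)=-\ch_2(F)\geq e(r^2-r^2/q^2)$.
\end{proof}

\begin{thm}\label{thm:ineq}
If $E$ is $\mu$-semi-stable with respect to an ample divisor $H$, then
$\Delta(E)\geq\delta_h(a(E))$.
\end{thm}

\begin{proof}
We scale $H$ so that $(H,f)=1$ and $(H^2)=h$. For a divisor class $\xi$, the
class $\xi-(\xi,f)H$ is orthogonal to $f$, so its square is not positive. That
is,
\begin{equation}\label{eq:hodge}
 (\xi^2)\leq2(\xi,f)(\xi,H)-h(\xi,f)^2,
\end{equation}
and equality holds if $\xi$ is a linear combination of $H$ and $f$.

Extend the Harder-Narasimhan filtration of $E_\eta$ to a filtration of $E$ with
torsion free factors $E_1,\dots,E_s$. We put $w_i=\rk E_i/\rk E$, $a=a(E)$,
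$\alpha_i=a(E_i)$ and $m_i=(\mu(E_i)-\mu(E),H)$. Then
$\alpha_1>\dots>\alpha_s$ and $\sum_iw_im_i=0$. The semi-stability of $E$ gives
$\sum_{i\leq j}w_im_i\leq0$ for all $j$. Hence
$$\sum_iw_i(\alpha_i-a)m_i
 =\sum_{j<s}(\alpha_j-\alpha_{j+1})\sum_{i\leq j}w_im_i\leq0 .$$
By \eqref{eq:disc}, \eqref{eq:hodge}, Lemma \ref{lem:fibre} and Lemma
\ref{lem:convex}, we get
\begin{align*}
 \Delta(E)&\geq\sum_iw_i\Bigl(\Delta_{\alpha_i}+\frac h2(\alpha_i-a)^2\Bigr)\\
 &\geq\sum_iw_i\varphi(\alpha_i)-\frac h2a^2
 \geq\varphi(a)-\frac h2a^2=\delta_h(a).\qedhere
\end{align*}
\end{proof}

\section{Two kinds of exact sequences}

\subsection{}
From now on we assume that $\pi$ has a section $\sigma$ and that all fibres are
irreducible. Then all fibres are reduced, $(\sigma^2)=-e$ and
$K_X=(2g-2+e)f$. We put $\Lambda=\mathbb Z\sigma\oplus\mathbb Zf$ and, for
$h\in\mathbb Q$,
$$H_h=\sigma+\frac{h+e}2f,\qquad H_\infty=f .$$
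Then $(H_h^2)=h$ and $(H_h,\sigma)=(h-e)/2$. The class $H_h$ is ample if and
only if $e<h<\infty$, and $H_e$, $H_\infty$ are nef. A torsion free sheaf $E$ is
called {\it $h$-semi-stable} if $(\mu(U),H_h)\leq(\mu(E),H_h)$ for all non-zero
subsheaves $U$, and {\it $h$-stable} if the inequality is strict when
$\rk U<\rk E$. By linearity, a sheaf which is semi-stable for two values of $h$
is semi-stable for all values between them.

\begin{defn}
A vector bundle $G$ is {\it minimal of slope} $a=p/q$ if $\rk G=q$,
$c_1(G)\in\Lambda$, $a(G)=a$, $G_{\bar\eta}$ is stable and $\Delta(G)=\Delta_a$.
\end{defn}

\begin{lem}\label{lem:min}
A minimal bundle $G$ is semi-stable on every fibre.
\end{lem}

\begin{proof}
Otherwise the restriction of $G$ to a fibre has a torsion free quotient $Q$ of
rank $b>0$ with $\chi(Q)/b<p/q$. The kernel $G'$ of $G\to Q$ satisfies
$q^2(\Delta(G')-\Delta(G))=q\chi(Q)-pb<0$, contrary to Lemma \ref{lem:fibre}.
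\end{proof}

\begin{prop}\label{prop:G}
There are minimal bundles $G(a)$ of slope $a$ for all $a\in\mathbb Q$, with
$G(n)=\cO_X(n\sigma)$ for $n\in\mathbb Z$, which have the following property.
For every Farey interval $I$ there is an exact sequence
\begin{equation}\label{eq:G}
 0\to G_1\to G_3\to G_2\to0,
\end{equation}
where $G_i$ is the tensor product of $G(a_i)$ with a line bundle pulled back
from $C$, and
\begin{equation}\label{eq:slope}
 (\mu(G_2)-\mu(G_1),H_h)=\frac{h-eN(I)}{2q_1q_2}.
\end{equation}
\end{prop}

\begin{proof}
We construct $G(a_3)$ from $G_1=G(a_1)$ and $G_2=G(a_2)$, by induction on the
denominator. On every fibre, $G_2^\vee\otimes G_1$ has Euler characteristic
$-1$, and it has no sections by Lemma \ref{lem:min}. Hence
$\pi_*(G_2^\vee\otimes G_1)=0$, and $R^1\pi_*(G_2^\vee\otimes G_1)$ is a line
bundle which commutes with base change. We twist $G_1$ so that this line bundle
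is $\cO_C$. Then $1\in H^0(C,\cO_C)=\Ext^1(G_2,G_1)$ defines an extension
\eqref{eq:G} which splits on no fibre. By Lemma \ref{lem:ext}, $G_3$ is stable
on the smooth fibres.

We put $\xi=\mu(G_2)-\mu(G_1)$, so that $(\xi,f)=1/(q_1q_2)$. We have
$\chi(G_2,G_1)=-\chi(\cO_C)=g-1$. By the Riemann-Roch theorem,
\begin{align*}
 g-1&=q_1q_2\Bigl(\frac{(\xi^2)+(\xi,K_X)}2+e-\Delta_{a_1}-\Delta_{a_2}\Bigr)\\
 &=\frac{q_1q_2}2(\xi^2)+g-1+\frac{eN(I)}{2q_1q_2}.
\end{align*}
Thus $(\xi^2)=-eN(I)/(q_1q_2)^2$, and the equality in \eqref{eq:hodge} gives
\eqref{eq:slope}. By \eqref{eq:disc} and $q_3^2-N(I)=q_1q_2$,
$$\Delta(G_3)=\frac e2\Bigl(1-\frac1{q_1q_2}\Bigr)+\frac{eN(I)}{2q_3^2q_1q_2}
 =\Delta_{a_3}.$$
So we can put $G(a_3)=G_3$.
\end{proof}

Let $\mathcal T$ be the class of $e$-semi-stable sheaves $A$ such that $A_\eta$
is trivial. If $A_\eta$ is trivial, then $c_1(A)=df$ for an integer $d$, which
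we call the degree of $A$. For a semi-stable bundle $V$ on $C$, $\pi^*V$ belongs
to $\mathcal T$. Indeed it is semi-stable on every smooth curve which is finite
over $C$, hence $h$-semi-stable for all $h>e$, and hence for $h=e$.

We put $h(a)=e$ for $a\in\mathbb Z$, and $h(a)=eN(I)$ if $a$ is the mediant of
$I$. Then $h(a_1),h(a_2)<h(a_3)$ for every Farey interval.

\begin{lem}\label{lem:tensor}
(1) For $A\in\mathcal T$, $A\otimes G(a)$ is $h$-semi-stable if
$h(a)\leq h\leq\infty$.

(2) For a stable bundle $V$ on $C$, $\pi^*V\otimes G(a)$ is $h$-stable if
$h(a)<h<\infty$.
\end{lem}

\begin{proof}
(1) The case $h=\infty$ is clear, so it is enough to treat $h=h(a)$. If $a$ is
an integer, this is the definition of $\mathcal T$. If $a=a_3$, then we tensor
\eqref{eq:G} with $A$. The two outer terms are $h(a)$-semi-stable by induction,
and they have the same slope by \eqref{eq:slope}.

(2) Let $U$ be a non-zero saturated subsheaf with the same $H_h$-slope. By (1),
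it also has the same $H_\infty$-slope. As $G(a)_{\bar\eta}$ is stable, $U_\eta$
is the tensor product of $G(a)_\eta$ with a subspace of the generic fibre of
$V$. Thus $U=\pi^*V_1\otimes G(a)$ for a subbundle $V_1$ of $V$ with the same
slope as $V$, and so $V_1=V$.
\end{proof}

\subsection{}
We next construct exact sequences in $\mathcal T$. We consider integers with
\begin{equation}\label{eq:cond}
 r'>0,\qquad r''\geq0,\qquad r''d'\leq r'd''.
\end{equation}

\begin{lem}\label{lem:lange}
Let $Y$ be a smooth projective curve, and assume \eqref{eq:cond}. There is an
exact sequence $0\to V'\to V\to V''\to0$ of coherent sheaves on $Y$, in which
$V'$ and $V''$ have rank and degree $(r',d')$ and $(r'',d'')$, with the
following properties.

(1) If $g(Y)\geq1$, then the terms of positive rank are semi-stable bundles.

(2) If $g(Y)\geq2$, and $r''=0$ or $r''d'<r'd''$, then they are stable.

(3) If $Y=\mathbb P^1$, $r''>0$ and $d'+d''=0$, then $V$ is trivial, and each of
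$V'$, $V''$ is of the form $\cO(k+1)^{\oplus s}\oplus\cO(k)^{\oplus t}$.
\end{lem}

\begin{proof}
The stack of coherent sheaves of given rank and degree on $Y$ is irreducible,
and the stack of exact sequences is a vector bundle stack over the product of
two such stacks (see [Ho], [G-H-S]). So it is irreducible. The conditions on the
three terms are open, and hence we may satisfy them one at a time. This is clear
for $V'$ and $V''$. The degree of a subsheaf can be lowered at will. So it
remains to find a bundle $V$ of the required kind, of rank $r=r'+r''$ and degree
$d=d'+d''$, with a subsheaf of rank $r'$ and degree at least $d'$. This is clear
in case (3) and when $r''=0$.

For (2) we use [R-T, Theorems 0.1 and 0.2]: if $g(Y)\geq2$, $0<r'<r$ and
$d'/r'<d/r$, then some stable bundle of rank $r$ and degree $d$ has a subbundle
of rank $r'$ and degree $d'$.

For (1), we claim that for every $p/q$ there is a stable bundle $W$ of rank $q$
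and degree $p$ with a full flag of subbundles whose term of rank $j$ has degree
$\lfloor jp/q\rfloor$. Suppose that $W_1$, $W_2$ are such bundles for the end
points of a Farey interval. Since $\chi(W_2,W_1)<0$, there is a non-split
extension $W$ of $W_2$ by $W_1$, and it is stable by Lemma \ref{lem:ext}. The
two flags give a flag of $W$. It has the required degrees, because the triangle
with vertices $(0,0)$, $(q_1,p_1)$, $(q_3,p_3)$ contains no other lattice point.
This proves the claim. For $p/q=d/r$, the bundle $V=W^{\oplus r/q}$ has a
subbundle of rank $r'$ and degree $\lfloor r'd/r\rfloor\geq d'$.
\end{proof}

On $\mathbb P^1$ there are too few semi-stable bundles. We shall make up for
this by applying the lemma to the fibres of $\pi$. Let $A$ be a torsion free
sheaf such that $A_\eta$ is trivial. For $\tau\geq0$, we consider the condition
\begin{equation}\tag{$S_\tau$}
 (\mu(U),\sigma+\tau f)\leq\frac{\deg A}{\rk A}
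 \quad\text{for all saturated subsheaves $U\neq0$ of $A$.}
\end{equation}
It depends only on $A^{\vee\vee}$, and it becomes weaker as $\tau$ grows, since
$a(U)\leq0$. As $H_e=\sigma+ef$ is nef and $e\geq1$, $(S_1)$ implies
$A\in\mathcal T$. If $A^{\vee\vee}|_\sigma$ is semi-stable, then $(S_0)$ holds,
because a saturated subsheaf of $A^{\vee\vee}$ restricts to a subsheaf of
$A^{\vee\vee}|_\sigma$.

\begin{lem}\label{lem:mod}
Let $r=\rk A$, and let $l$ be a smooth fibre along which $A$ is locally free and
trivial. Let $B$ be a semi-stable bundle on $l$ of degree $r$ and rank $b$,
$0<b\leq r$. Choose an isomorphism $A|_l\cong H^0(B)\otimes\cO_l$. Then the
evaluation map $A\to B$ has a cokernel of finite length, and it is surjective if
$b<r$. Its kernel $\widetilde A$ satisfies $\deg\widetilde A=\deg A-b$ and
$\Delta(\widetilde A)\leq\Delta(A)+1$. If $A$ satisfies $(S_\tau)$, then
$\widetilde A$ satisfies $(S_{\tau+1/4})$.
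\end{lem}

\begin{proof}
Let $M$ be the kernel of $H^0(B)\otimes\cO_l\to B$. If $b=r$, then $B$ is an
iterated extension of line bundles of degree $1$, so $M=0$. If $b<r$, then $B$
is generated by global sections, and $M[1]$ is the image of $B$ under the
spherical twist by $\cO_l$. This functor is an equivalence [S-T], and simple
bundles on $l$ are stable. Applying it to the stable factors of $B$, we see that
$M$ is semi-stable, of slope $-r/(r-b)$. In both cases the image of $A\to B$ has
rank $b$ and Euler characteristic at most $r$. This gives the degree and the
discriminant of $\widetilde A$.

A saturated subsheaf of $\widetilde A$ is of the form $U\cap\widetilde A$ with
$U$ saturated in $A$. We put $u=\rk U$ and $m=-(c_1(U),f)\geq0$. Let $\rho$ be
the rank of the image of $U|_l\subset A|_l$ in $B$. If $b=r$, then $\rho=u$. If
$b<r$, then the semi-stability of $B$ and $M$ gives
$$-m\leq\rho\frac rb-(u-\rho)\frac r{r-b},\quad\text{that is,}\quad
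 \rho\geq\frac{ub}r-\frac{b(r-b)}{r^2}m .$$
In both cases $\rho\geq ub/r-m/4$. Since
$c_1(U\cap\widetilde A)=c_1(U)-\rho f$, we get
$$\bigl(c_1(U\cap\widetilde A),\sigma+(\tau+\tfrac14)f\bigr)
 \leq u\frac{\deg A}r-\rho-\frac m4\leq u\frac{\deg\widetilde A}r .$$
\end{proof}

We put $\varepsilon=0$ if $g\geq1$, and $\varepsilon=4$ if $g=0$.

\begin{prop}\label{prop:A}
Assume \eqref{eq:cond}. There are sheaves $A'\subset A$ in $\mathcal T$ of rank
and degree $(r',d')$ and $(r'+r'',d'+d'')$ such that
$\Delta(A'),\Delta(A)\leq\varepsilon$, and such that $A''=A/A'$ belongs to
$\mathcal T$ if $r''>0$.
\end{prop}

\begin{proof}
If $g\geq1$, then we take the pull-back of the sequence in Lemma
\ref{lem:lange}. Assume that $g=0$. By Lemma \ref{lem:mod} and a twist by a
multiple of $f$, we can lower the degree of a sheaf by any positive integer. If
$r''=0$, then we obtain $A$ from a twist of a trivial bundle, and $A'$ from $A$,
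in this way. So we assume that $r''>0$.

Let $0\to A'\to A\to A''\to0$ be an exact sequence of torsion free sheaves of
ranks $r'$, $r'+r''$, $r''$ which are trivial on the generic fibre. For integers
$0<b'\leq r'$ and $0\leq b''\leq r''$ with $b''r'\leq b'r''$, we define an
operation $[b',b'']$ on such sequences. On a general fibre $l$, take a sequence
$0\to B'\to B\to B''\to0$ as in Lemma \ref{lem:lange} (1), where $B'$ and $B''$
have rank and degree $(b',r')$ and $(b'',r'')$. It remains exact on global
sections. We identify $0\to A'|_l\to A|_l\to A''|_l\to0$ with the sequence of
global sections tensored by $\cO_l$. Here the isomorphisms on the two outer
terms can be prescribed. We replace $A'$ and $A$ by the kernels of the
evaluation maps. By the snake lemma, the new quotient is a subsheaf of finite
colength of $\ker(A''\to B'')$. So Lemma \ref{lem:mod} describes the effect on
$A'$, on $A$, and on the double dual of $A''$, which is unchanged if $b''=0$.

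{\it Integral slopes.}
Let $j\geq0$, and start from the pull-back of the sequence in Lemma
\ref{lem:lange} (3) with $\deg V''=j$. We write
\begin{align*}
 V'&=\cO(k'+1)^{\oplus s'}\oplus\cO(k')^{\oplus(r'-s')},\\
 V''&=\cO(k''+1)^{\oplus s''}\oplus\cO(k'')^{\oplus(r''-s'')},
\end{align*}
where $k'=\lfloor-j/r'\rfloor$ and $k''=\lfloor j/r''\rfloor$. If $s'>0$, then
we apply $[s',0]$. As $s'<r'$, we can choose the identification so that
$\cO(k'+1)^{\oplus s'}$ maps isomorphically to $B'$ at the point $l\cap\sigma$.
The new $A'$ restricts to $\cO(k')^{\oplus r'}$ on $\sigma$, so it satisfies
$(S_0)$. Next we apply $[r',s'']$, with the same choice for $A''$. If $s''=0$,
then this second operation may also be omitted. Now all three terms satisfy
$(S_{1/2})$, and $\Delta(A'),\Delta(A)\leq2$. The slopes $\deg A'/r'$ and
$\deg A''/r''$ are integers. Their difference is $n(j)+1$, where
$n(j)=\lceil j/r'\rceil+\lfloor j/r''\rfloor$, and it can also be made $n(j)$ if
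$r''$ divides $j$. We have $n(0)=0$ and $n(j)-n(j-1)\leq2$, with equality only
if $r''$ divides $j$. Hence every non-negative difference occurs. After a twist,
so does every pair of integral slopes $m'\leq m''$.

{\it General slopes.}
We write $d'=m'r'-b'$ and $d''=m''r''-b''$ with $0\leq b'<r'$ and
$0\leq b''<r''$. Then $m'\leq m''$. If $m'=m''$, then $b''r'\leq b'r''$. In this
case we start from the slopes $(m',m'')$ and apply $[b',b'']$ if $b'>0$. If
$m'<m''$, then we start from the slopes $(m'+1,m'')$, apply $[r',b'']$, and then
apply $[b',0]$ if $b'>0$. In both cases the degrees become $d'$ and $d''$, all
three terms satisfy $(S_1)$, and $\Delta(A'),\Delta(A)\leq4$.
\end{proof}

\section{The existence theorem}

\subsection{}
We fix $r>0$, $c_1\in\Lambda$ and $c_2\in\mathbb Z$. We denote the
corresponding Chern character by $v$ and its discriminant by $\Delta(v)$, and we
put $a=(c_1,f)/r$. In this subsection we assume that $a\notin\mathbb Z$.

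Let $I$ be a Farey interval which contains $a$ in its interior. By
\eqref{eq:delta}, $\delta_{I,h}(a)$ is a strictly increasing affine function of
$h$. We define $h_I\in\mathbb Q$ by
$$\Delta(v)=\delta_{I,h_I}(a).$$
Let $G_1$, $G_2$ be minimal bundles of slopes $a_1$, $a_2$. The vectors
$(q_i,p_i)$ form a basis of $\mathbb Z^2$, and $f\ch(G_i)=(0,q_if,p_i)$. Hence
there are unique integers $k_i>0$ and $d_i$ such that
\begin{equation}\label{eq:v}
 v=v_1+v_2,\qquad v_i=(k_i+d_if)\ch(G_i).
\end{equation}
Let $h$ be the number for which $v_1$ and $v_2$ have the same $H_h$-slope. By
\eqref{eq:hodge}, $((\mu(v_2)-\mu(v_1))^2)=-h/(q_1q_2)^2$. As
$\Delta(v_i)=\Delta_{a_i}$, \eqref{eq:disc} gives $\Delta(v)=\delta_{I,h}(a)$.
Thus {\it $v_1$ and $v_2$ have the same $H_h$-slope exactly for $h=h_I$.}

We say that a torsion free sheaf $E$ {\it approximates} $v$ if $\rk E=r$,
$c_1(E)=c_1$ and $\Delta(E)\leq\Delta(v)+\varepsilon$.

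\begin{lem}\label{lem:first}
Let $I=[n,n+1]$ contain $a$, and assume that $h_I>e$. Then there is a sheaf $E$
which approximates $v$ and is $h$-semi-stable for $e\leq h\leq h_I$.
\end{lem}

\begin{proof}
We take $G_1=\cO_X(n\sigma)\subset G_2=\cO_X((n+1)\sigma)$ in \eqref{eq:v}. Then
$d_1/k_1-d_2/k_2=(h_I-e)/2>0$. We apply Proposition \ref{prop:A} with
$(r',d')=(k_2,d_2)$ and $(r'',d'')=(k_1,d_1)$, and put
$$E=A\otimes G_1+A'\otimes G_2\subset A\otimes G_2 .$$
There is an exact sequence
\begin{equation}\label{eq:E0}
 0\to A'\otimes G_2\to E\to A''\otimes G_1\to0 .
\end{equation}
It shows that $E$ has the right rank and first Chern class, that
$\Delta(E)=\Delta(v)+\Delta(A)$, and, by Lemma \ref{lem:tensor}, that $E$ is
$h_I$-semi-stable. On the other hand, $E$ contains the $e$-semi-stable sheaf
$A\otimes G_1$, and the quotient is supported on $\sigma$. Since
$(H_e,\sigma)=0$, $E$ is $e$-semi-stable.
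\end{proof}

If $a$ is not the mediant of $I$, then $a$ lies in the interior of one of the
two intervals into which $I$ is divided. We denote this interval by $I'$ and put
$h_I'=h_{I'}$. If $a$ is the mediant of $I$, then we put $h_I'=\infty$.

\begin{lem}\label{lem:step}
(1) If $h_I<h_I'<\infty$, then $h_I>eN(I)$.

(2) If $h_I\geq eN(I)$, then there is a sheaf $E$ which approximates $v$ and is
$h$-semi-stable for $h_I\leq h\leq h_I'$.
\end{lem}

\begin{proof}
The numbers $h_I$, $h'_I$ and $N(I)$ do not change if we replace $(c_1,I)$ by
$(-c_1,-I)$. Taking duals preserves semi-stability and stability, and it does
not increase the discriminant. So we may assume that $a\leq a_3$. We use the
bundles of \eqref{eq:G} in \eqref{eq:v}. Then $k_1\geq k_2$, and
\begin{equation}\label{eq:v2}
 v=(k_1-k_2+(d_1-d_2)f)\ch(G_1)+(k_2+d_2f)\ch(G_3).
\end{equation}
If $k_1>k_2$, then this is the decomposition \eqref{eq:v} for $I'=[a_1,a_3]$. We
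put $D=k_2d_1-k_1d_2$. By \eqref{eq:slope} and
$\mu(G_3)-\mu(G_1)=\frac{q_2}{q_3}(\mu(G_2)-\mu(G_1))$, we get
$$h_I-eN(I)=\frac{2q_1q_2}{k_1k_2}D,\qquad
 h'_I-eN(I)=\frac{2q_1q_3}{(k_1-k_2)k_2}D ,$$
where the second formula is for $k_1>k_2$. The second coefficient of $D$ is
larger than the first, which proves (1).

Assume that $h_I\geq eN(I)$. Then $D\geq0$ and $h'_I\geq eN(I)$. We apply
Proposition \ref{prop:A} with $(r',d')=(k_2,d_2)$ and
$(r'',d'')=(k_1-k_2,d_1-d_2)$, and put
$$E=A\otimes G_1+A'\otimes G_3\subset A\otimes G_3 .$$
As \eqref{eq:G} splits locally, the two summands intersect in $A'\otimes G_1$.
So we have two exact sequences
\begin{gather}
 0\to A\otimes G_1\to E\to A'\otimes G_2\to0,\label{eq:E1}\\
 0\to A'\otimes G_3\to E\to A''\otimes G_1\to0.\label{eq:E2}
\end{gather}
By \eqref{eq:E1}, $E$ has the right rank and first Chern class, and
$$\Delta(E)=\Delta(v)+\frac{k_1q_1}r\Delta(A)+\frac{k_2q_2}r\Delta(A')
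 \leq\Delta(v)+\varepsilon .$$
At $h=h_I$ the outer terms of \eqref{eq:E1} have the same slope, and they are
semi-stable by Lemma \ref{lem:tensor}. Hence $E$ is $h_I$-semi-stable. If
$k_1>k_2$, then \eqref{eq:v2} and \eqref{eq:E2} show in the same way that $E$ is
$h_I'$-semi-stable. If $k_1=k_2$, then $E_\eta\cong(G_3)_\eta^{\oplus k_1}$, and
$E$ is $\infty$-semi-stable.
\end{proof}

\begin{lem}\label{lem:stable}
If $g\geq1$, then the sheaves $E$ in Lemma \ref{lem:first} and Lemma
\ref{lem:step} are locally free. If $g\geq2$, then they are $h$-stable for all
$h$ in the interior of the given ranges.
\end{lem}

\begin{proof}
For $g\geq1$, the sheaves $A'$, $A$, $A''$ are the pull-backs of the sheaves in
Lemma \ref{lem:lange}. So \eqref{eq:E0} and \eqref{eq:E1} are extensions of
vector bundles. Assume that $g\geq2$ and that the range has an interior point
$h$. Then Lemma \ref{lem:lange} (2) applies. Since $h_I>h(a_1),h(a_2)$, the
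outer terms of \eqref{eq:E0} or \eqref{eq:E1} are $h_I$-stable by Lemma
\ref{lem:tensor}. Suppose that $U\subset E$ is a saturated subsheaf with
$0<\rk U<r$ and with the same $H_h$-slope as $E$. Since $E$ is semi-stable at
both ends of the range, $U$ has the same slope as $E$ at both ends. In
particular $a(U)=a$. But at $h_I$ the sheaf $U$ must have the rank and the first
Chern class of one of the two stable factors of $E$. Hence $a(U)$ is $a_1$ or
$a_2$, a contradiction.
\end{proof}

\subsection{}
We now join these ranges of polarizations together.

\begin{thm}\label{thm:main}
Let $\pi:X\to C$ be an elliptic surface with a section, irreducible fibres and
$\chi(\cO_X)>0$. Let $H\in\Lambda$ be ample, and $h=(H^2)/(H,f)^2$. For $r>0$,
$c_1\in\Lambda$ and $c_2\in\mathbb Z$, we put $a=(c_1,f)/r$ and
$\Delta=\frac1r(c_2-\frac{r-1}{2r}c_1^2)$.

(1) If $g\geq1$, then there is a $\mu$-semi-stable sheaf with respect to $H$ of
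rank $r$ with Chern classes $c_1,c_2$ if and only if $\Delta\geq\delta_h(a)$. It
can be chosen locally free if $a\notin\mathbb Z$.

(2) If $g\geq2$, then it can moreover be chosen $\mu$-stable, except for
finitely many values of $h$ which depend only on $(r,c_1,c_2)$.

(3) If $g=0$, then there is such a $\mu$-semi-stable sheaf if
$\Delta\geq\delta_h(a)+4$, and there is none if $\Delta<\delta_h(a)$.
\end{thm}

\begin{proof}
The necessity is Theorem \ref{thm:ineq}. Assume that
$\Delta\geq\delta_h(a)+\varepsilon$. The divisor $H$ is a multiple of $H_h$, and
$h>e$. Let $v$ be the Chern character given by $(r,c_1,c_2-\varepsilon r)$, so
that $\Delta(v)=\Delta-\varepsilon\geq\delta_h(a)$. It is enough to find an
$h$-semi-stable sheaf $E$ which approximates $v$. Indeed $c_2(E)\leq c_2$, and a
subsheaf of $E$ of colength $c_2-c_2(E)$ is semi-stable, and stable if $E$ is
stable.

If $a\in\mathbb Z$, then $\delta_h(a)=0$, and we take $E=A\otimes G(a)$, where
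$A$ is given by Proposition \ref{prop:A} with $r''=d''=0$. For $g\geq2$ it is
stable by Lemma \ref{lem:tensor}.

Assume that $a\notin\mathbb Z$. Let $I_0\supset I_1\supset\dots\supset I_n$ be
the Farey intervals which contain $a$ in their interior. Then $I_0$ has integral
end points, $I_{j+1}=I_j'$, and $a$ is the mediant of $I_n$. We put
$h_j=h_{I_j}$ and $h_{n+1}=\infty$. If $h\leq h_0$, then Lemma \ref{lem:first}
gives $E$. Otherwise there is a $j\leq n$ such that
$$h_0,\dots,h_j<h\leq h_{j+1}.$$
By Lemma \ref{lem:step} (2), it is enough to show that $h_j\geq eN(I_j)$. For
$j<n$ this is Lemma \ref{lem:step} (1). Assume that $j=n$. Then
$$\delta_h(a)\leq\Delta(v)=\delta_{I_i,h_i}(a)<\delta_{I_i,h}(a)
 \qquad(0\leq i\leq n),$$
so none of the $I_i$ belongs to $\mathcal F_h$. Hence $a$ is an end point of an
interval of $\mathcal F_h$, and
$\delta_{I_n,h_n}(a)=\Delta(v)\geq\delta_h(a)=\Delta_a$. By \eqref{eq:diff} with
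$k_1=k_2=1$, this means that $h_n\geq eN(I_n)$.

If $g\geq1$, then these sheaves $E$ have Chern character exactly $v$. The
remaining assertions follow from Lemma \ref{lem:stable}, where the exceptional
values in (2) are among $h_0,\dots,h_n$.
\end{proof}

\begin{rem}
If $\pi$ has a section and $X$ has Picard number $2$, then all fibres are
irreducible and $\Lambda$ is the whole numerical lattice, since it is
unimodular. So the theorem covers all polarizations and all Chern classes. For
example, a very general elliptic surface with a section over $\mathbb P^1$ with
$e\geq3$ has Picard number $2$ [C]. For classes outside $\Lambda$ on a surface
of larger Picard number, we have proved only the necessity.
\end{rem}

\begin{rem}
For $h\leq3e$ no interval is divided, and the criterion coincides with
\eqref{eq:ruled}. For the first two fractional slopes we have
$$\delta_h(\tfrac12)=\min\Bigl\{\frac h8,\frac{3e}8\Bigr\},\qquad
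 \delta_h(\tfrac13)=\min\Bigl\{\frac h9,\frac e4+\frac h{36},\frac{4e}9\Bigr\}.$$
For $g\geq1$, Lemma \ref{lem:convex} (1) shows that $\mu$-semi-stable sheaves
exist for all $H$ in the theorem as soon as the expected dimension
$2r^2\Delta-(r^2-1)e$ of the moduli space with fixed determinant is
non-negative. They also exist far below this range. For $a=1/2$, $h=2e$ and
$\Delta=e/4$, the expected dimension is $e(1-r^2/2)$.
\end{rem}

\begin{rem}
For $g=0$, some correction to $\delta_h$ is needed. In this case $X$ is simply
connected, so a $\mu$-stable bundle with $\Delta=0$, being projectively flat,
has rank $1$. By \eqref{eq:disc} and the Hodge index theorem, there is no
$\mu$-semi-stable sheaf with $(r,c_1,c_2)=(2,f,0)$, although $\delta_h(0)=0$. We
do not claim that the constant $4$ is optimal.
\end{rem}

\end{document}
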